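\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Gautschi's Inequality for Log-Concave Weights]
{Gautschi's Inequality for Log-Concave Weights and a
Pr\'ekopa--Leindler Theorem for Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi_n$ be the monic orthogonal polynomial for a weight $w$ on
$[-c,c]$. Gautschi's conjecture, recently proved, states that
$|\pi_n(-c)/\pi_n(c)|<(w(c)/w(-c))^{1/2}$ for truncated Jacobi weights
with $\alpha<\beta$. We prove that
\[
\left|\frac{\pi_n(-c)}{\pi_n(c)}\right|
\leq\left(\frac{w(c)}{w(-c)}\right)^{n/(2n+1)}
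\]
for every log-concave weight such that $\log(w(x)/w(-x))$ is operator
monotone. The exponent is optimal, and the positive zeros increase with
the interval throughout this class. The proof shows that the constant
weight maximises every even canonical moment among all log-concave
weights. We also prove that the Pr\'ekopa--Leindler inequality holds, in
every degree, for the norms of monic orthogonal polynomials of arbitrary
weights. This extends the endpoint inequality to off-centre intervals.
Finally, for Jacobi weights with $-1/2\leq\alpha<\beta$, we prove the
monotonicity in $c$ suggested by Gautschi's computations and determine the
motion of all the zeros.
\end{abstract}

\maketitle

\section{Introduction}

By a weight we mean a positive continuous function $w$ on $[-c,c]$, where
$c>0$. Let $\pi_n$ be its monic orthogonal polynomial of degree $n$, with
zeros $x_{1,n}<\dots<x_{n,n}$, and put
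\[
h_n=\int_{-c}^c\pi_n^2w\,dx,\quad
R_n=\left|\frac{\pi_n(-c)}{\pi_n(c)}\right|,\quad
E_n=\frac12\log\frac{w(c)}{w(-c)}-\log R_n.
\]
We write $R_n(w)$, $E_n(w)$, and so on, when the weight has to be shown.

Suppose that a fixed function $w$ is truncated to an expanding interval.
The Gaussian nodes $x_{j,n}$ are then pulled by both endpoints, and $E_n$
measures which pull is the stronger. Gautschi's variation formula
\cite{Gautschi2018}, recalled in Section~\ref{sec:variation}, gives
\begin{equation}\label{eq:motion}
\operatorname{sgn}\partial_cx_{j,n}
=\operatorname{sgn}\bigl(x_{j,n}+c\tanh E_n\bigr).
\end{equation}
Thus the non-negative zeros move to the right whenever $E_n>0$, that is,
whenever
\begin{equation}\label{eq:gautschi}
\left[\frac{\pi_n(-c)}{\pi_n(c)}\right]^2\frac{w(-c)}{w(c)}<1.
\end{equation}

Gautschi conjectured \eqref{eq:gautschi} for the subrange Jacobi weight
$(1-x)^\alpha(1+x)^\beta$ with $-1<\alpha<\beta$ and $c<1$.
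Milovanovi\'c settled the case in which this weight increases on $[-c,c]$;
see \cite[Section~2]{BCT}. The whole conjecture was proved by Botta,
Castillo and Tertuliano da Silva \cite{BCT}. Their appendix, based on a
note communicated by Matuzas, also reaches some exponents below $-1$.
Once the weight ceases to be monotone, these proofs depend on the Pearson
equation of the Jacobi weight. They do not say which property of a weight
is responsible for \eqref{eq:gautschi}. They also leave unproved a stronger
statement suggested by Gautschi's plots, namely that the left-hand side of
\eqref{eq:gautschi} decreases with $c$ \cite[Section~1]{BCT}.

Our main result replaces the Pearson equation by convexity. For $-1<s<1$
let
\[
m_s(x)=\frac{x-sc}{c-sx}.
\]
A continuous function on $[-c,c]$ is operator monotone precisely when it
has the form
\begin{equation}\label{eq:loewner}
\varphi(x)=\text{constant}+\int_{(-1,1)}m_s(x)\,d\mu(s)
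\end{equation}
with a finite positive measure $\mu$. This is Loewner's theorem
\cite[Chapter~V]{Bhatia} for bounded functions, and the reader may take
\eqref{eq:loewner} as the definition. Examples are $x$, $\log(b+x)$ and
$-\log(b-x)$ with $b>c$, and their positive combinations.

\begin{theorem}\label{thm:main}
Let $w$ be a log-concave weight on $[-c,c]$ such that $\log(w(x)/w(-x))$
is operator monotone. Then, for every $n\geq1$,
\begin{equation}\label{eq:main}
\left|\frac{\pi_n(-c)}{\pi_n(c)}\right|
\leq\left(\frac{w(c)}{w(-c)}\right)^{n/(2n+1)}.
\end{equation}
For no $n$ can the exponent be lowered. In particular,
\eqref{eq:gautschi} holds unless $w$ is even.
\end{theorem}

The theorem applies, for instance, to $e^{-\psi(x)+\lambda x}$ with
$\lambda>0$ and $\psi$ an arbitrary continuous even convex function. It
also applies to the product of such a weight and a Jacobi weight with
$0\leq\alpha\leq\beta$. The hypotheses pass to smaller symmetric intervals,
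so the positive zeros of all these weights increase with the interval. The
exponent is new for the Jacobi weight itself.

The proof rests on an extremal property of the Legendre weight. Let
$q_{n-1}$ be the monic orthogonal polynomial of degree $n-1$ for
$(c^2-x^2)w(x)$, and put
\[
\tilde h_{n-1}=\int_{-c}^c(c^2-x^2)q_{n-1}^2w\,dx,\quad
\theta_n=\frac{h_n}{h_n+\tilde h_{n-1}}.
\]
The number $\theta_n\in(0,1)$ is the canonical moment of order $2n$
\cite{DetteStudden}. It is the relative position of the moment of order
$2n$ in the range allowed by the preceding moments.

\begin{theorem}\label{thm:canonical}
Let $n\geq1$. If $w$ is log-concave, or more generally if
$w^{-1/(2n+1)}$ is convex, then
\[
\theta_n\leq\frac{n}{2n+1}.
\]
Equality holds for constant $w$.
\end{theorem}

Convexity enters the problem in a second way. The difference
$w(c)\pi_n(c)^2-w(-c)\pi_n(-c)^2$ is the derivative of $h_n$ under a
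translation of the interval, so one would like to know that $\log h_n$ is
concave in the endpoints. Much more is true. For a Borel function $f\geq0$
on $\mathbb R$ with finite moments up to order $2n$, let $h_n(f)$ be the
minimum of $\int P^2f\,dx$ over the real monic polynomials $P$ of degree
$n$.

\begin{theorem}\label{thm:pl}
Let $n\geq0$ and $0<t<1$, and let $f_0,f_1,f$ be such functions. If
\[
f\bigl((1-t)x+ty\bigr)\geq f_0(x)^{1-t}f_1(y)^t,\quad x,y\in\mathbb R,
\]
then
\[
h_n(f)\geq h_n(f_0)^{1-t}h_n(f_1)^t.
\]
\end{theorem}

The case $n=0$ is the Pr\'ekopa--Leindler inequality on the line
\cite{Gardner}. Theorem~\ref{thm:pl} gives the non-strict form of
\eqref{eq:gautschi} for every symmetric log-concave function whose centre
lies to the right of the centre of the interval. It also gives a sharp
bound for the increments of the recurrence coefficients, and a
Brunn--Minkowski inequality in each degree.

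Our last result returns to Gautschi's weight and describes all its zeros,
including the negative ones.

\begin{theorem}\label{thm:jacobi}
Let $w(x)=(1-x)^\alpha(1+x)^\beta$, where $-1/2\leq\alpha<\beta$, and let
$n\geq1$.
\begin{enumerate}
\item[(i)] For $0<c<1$ one has $\partial_cE_n>0$ and $E_n>E_{n+1}>0$.
Thus the left-hand side of \eqref{eq:gautschi} decreases strictly with $c$
and increases strictly with $n$.
\item[(ii)] If $j>n/2$, then $\partial_cx_{j,n}>0$ on $(0,1)$. If
$j\leq n/2$, there is $c_j\in(0,1)$ such that $\partial_cx_{j,n}<0$ on
$(0,c_j)$ and $\partial_cx_{j,n}>0$ on $(c_j,1)$. Moreover,
$c_1>c_2>\dots>c_{\lfloor n/2\rfloor}$.
\end{enumerate}
\end{theorem}

Some restriction on the exponents is necessary. Remark~\ref{rem:failure}
shows that monotonicity in $c$ fails for $\alpha$ and $\beta$ close to
$-1$, although \eqref{eq:gautschi} holds there by \cite{BCT}.

Several ingredients have earlier sources. The integration by parts in
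Section~\ref{sec:canonical} is the Bochner-type identity commonly used to
prove the variance inequality of Brascamp and Lieb \cite{BrascampLieb}, and
the weights in Theorem~\ref{thm:canonical} form one of Borell's classes
\cite{Borell}. Log-concavity of the Coulomb gas on the line is well known
\cite{BKM}, and Ledoux \cite{Ledoux} obtained a free Pr\'ekopa--Leindler
inequality from random matrices. Those methods apply to Hankel
determinants. The norm $h_n$ is a quotient of two such determinants, and
quotients do not in general inherit the inequality. We instead cut the line
at the zeros and adjust the nodes, in the spirit of the work of Fenton
\cite{Fenton} and of Farkas, Nagy and R\'ev\'esz \cite{FNR} on the uniform
norm. From \cite{BCT} we take the first-crossing method, two identities for
the Jacobi weight, and the use of a M\"obius substitution.

Section~\ref{sec:variation} derives the variation identities.
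Theorem~\ref{thm:canonical} is proved in Section~\ref{sec:canonical}, and
Section~\ref{sec:mobius} deduces Theorem~\ref{thm:main} from it.
Section~\ref{sec:pl} contains Theorem~\ref{thm:pl} and its consequences.
The Jacobi weight is treated in Section~\ref{sec:jacobi}.

\section{The variation identities}\label{sec:variation}

In this section $n\geq1$, $q=q_{n-1}$, and integrals are over $[-c,c]$.

We first recall the proof of \eqref{eq:motion}. The polynomials
$\pi_n/(x-x_{j,n})$ are orthogonal to each other and to $\pi_n$.
Differentiating the latter relation in $c$ gives
\[
\partial_cx_{j,n}\int\frac{\pi_n^2w}{(x-x_{j,n})^2}\,dx
=\frac{w(c)\pi_n(c)^2}{c-x_{j,n}}-\frac{w(-c)\pi_n(-c)^2}{c+x_{j,n}}.
\]
The right-hand side has the sign of $e^{2E_n}(c+x_{j,n})-(c-x_{j,n})$,
which is the sign in \eqref{eq:motion}.

\begin{lemma}\label{lem:two-point}
For every polynomial $r$ of degree at most $n-1$,
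\begin{equation}\label{eq:two-point}
\int rqw\,dx=\frac{h_n+\tilde h_{n-1}}{2c}
\left(\frac{r(c)}{\pi_n(c)}-\frac{r(-c)}{\pi_n(-c)}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be the affine function that agrees with $r/\pi_n$ at $\pm c$,
and let $k$ be its slope. Then $r=\ell\pi_n+(c^2-x^2)r_1$, where
$r_1=kx^{n-1}+\cdots$. By orthogonality, the two terms contribute $kh_n$
and $k\tilde h_{n-1}$ to the integral.
\end{proof}

For continuous $\varphi$, define
\[
L(\varphi)=\frac{c}{h_n+\tilde h_{n-1}}\int\varphi\,\pi_nqw\,dx.
\]
Orthogonality gives
\begin{equation}\label{eq:L-linear}
L(1)=0,\quad L(x)=c\,\theta_n.
\end{equation}

\begin{proposition}\label{prop:response}
Let $w_t$ be weights depending in a continuously differentiable way on
$t$, with $w_0=w$ and $\partial_t\log w_t=\varphi$ at $t=0$. Then
\[
\partial_t\log R_n(w_t)\big|_{t=0}=2L(\varphi).
\]
\end{proposition}

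\begin{proof}
The coefficients of $\pi_n$ are smooth functions of the moments. Its
derivative $r$ at $t=0$ has degree at most $n-1$. Differentiating the
orthogonality of $\pi_n$ to the fixed polynomial $q$ gives
$\int rqw\,dx=-\int\varphi\pi_nqw\,dx$. The derivative of $\log R_n$ is
$r(-c)/\pi_n(-c)-r(c)/\pi_n(c)$, and Lemma~\ref{lem:two-point} applies.
\end{proof}

\section{The even canonical moments}\label{sec:canonical}

Theorem~\ref{thm:canonical} asserts that
$h_n\leq\frac{n}{n+1}\tilde h_{n-1}$. Since $h_n$ is a minimum, it is
enough to exhibit one good monic polynomial.

\subsection{A test polynomial}

Let $c=1$, and let $w=e^{-\psi}$ with $\psi\in C^\infty[-1,1]$. Put
\[
Q=(x^2-1)q_{n-1},\quad \rho=Q^2w,
\]
and let $-1=y_0<y_1<\dots<y_n=1$ be the zeros of $Q$. For $i\neq k$, the
polynomial $Q/((x-y_i)(x-y_k))$ is monic of degree $n-1$. Hence
\begin{equation}\label{eq:gram}
\int_{-1}^1\frac{\rho\,dx}{(x-y_i)(x-y_k)}=-\tilde h_{n-1},\quad i\neq k.
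\end{equation}

Choose real numbers $\zeta_0,\dots,\zeta_n$, not all zero, such that
\[
g(x)=\sum_{i=0}^n\frac{\zeta_i}{x-y_i}
\quad\text{satisfies}\quad
\int_{y_{j-1}}^{y_j}g\rho\,dx=0,\quad 1\leq j\leq n.
\]
This is possible, as there are $n$ homogeneous equations in $n+1$ unknowns.
The polynomial $P=Qg$ is non-zero and has degree at most $n$. Since
$g\rho=PQw$, it vanishes somewhere in each interval $(y_{j-1},y_j)$. Its
degree is therefore exactly $n$, and we may normalise so that
\[
\sum_{i=0}^n\zeta_i=1.
\]
Then $P$ is monic. Define
\[
\zeta(x)=\frac{2}{\rho(x)}\int_{-1}^xg\rho\,du,\quad
\delta_i(x)=\frac{\zeta(x)-\zeta_i}{x-y_i}.
\]
The lower limit of integration may be replaced by any $y_i$. Near $y_i$ we
have $\rho=(x-y_i)^2\rho_i$ with $\rho_i$ smooth and positive, and the
integral is $(x-y_i)^2$ times a smooth function with value
$\zeta_i\rho_i(y_i)/2$ at $y_i$. Thus $\zeta$ is smooth on $[-1,1]$,
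$\zeta(y_i)=\zeta_i$, and each $\delta_i$ is smooth. Since
\[
\frac{\rho'}{\rho}=\sum_{i=0}^n\frac{2}{x-y_i}-\psi',
\]
the equation $(\zeta\rho)'=2g\rho$ can be written as
\begin{equation}\label{eq:zeta}
\psi'\zeta=\zeta'+2\sum_{i=0}^n\delta_i.
\end{equation}

\begin{lemma}\label{lem:energy}
With $D=\zeta'^2+2\sum_{i=0}^n\delta_i^2+\psi''\zeta^2$, one has
\begin{equation}\label{eq:energy}
\int_{-1}^1P^2w\,dx
=\tilde h_{n-1}\Bigl(1-\sum_{i=0}^n\zeta_i^2\Bigr)
-\frac12\int_{-1}^1D\rho\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $I=\int P^2w\,dx=\int g^2\rho\,dx$. The function $g\zeta\rho$ is smooth
and vanishes at $\pm1$, so
\begin{equation}\label{eq:first}
2I=\int g(\zeta\rho)'\,dx
=\int\sum_i\frac{\zeta_i\zeta}{(x-y_i)^2}\,\rho\,dx.
\end{equation}
Squaring $2g=\zeta'+\zeta\rho'/\rho$ gives
\[
4g^2\rho=\zeta'^2\rho+(\zeta^2\rho')'-\zeta^2(\rho'/\rho)'\rho.
\]
Since $\rho'(\pm1)=0$, it follows that
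\begin{equation}\label{eq:second}
4I=\int\Bigl(\zeta'^2+\psi''\zeta^2
+\sum_i\frac{2\zeta^2}{(x-y_i)^2}\Bigr)\rho\,dx.
\end{equation}
Subtract \eqref{eq:second} from four times \eqref{eq:first}, and use
$4\zeta_i\zeta-2\zeta^2=2\zeta_i^2-2(\zeta-\zeta_i)^2$. The result is
\[
4I=2J-\int D\rho\,dx,\quad
J=\sum_i\zeta_i^2\int\frac{\rho\,dx}{(x-y_i)^2}.
\]
On the other hand, expanding $g^2$ and using \eqref{eq:gram} gives
$I=J-\tilde h_{n-1}(1-\sum_i\zeta_i^2)$. Eliminating $J$ proves
\eqref{eq:energy}.
\end{proof}

\subsection{The sharp bound}

If $\psi$ is convex, then $D\geq0$, and the bound follows from
$\sum_i\zeta_i^2\geq1/(n+1)$. Section~\ref{sec:mobius} needs the larger
class in Theorem~\ref{thm:canonical}. We reach it by treating the two
endpoint terms together.

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
Rescaling the interval does not change $\theta_n$, so let $c=1$. The
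Bernstein polynomials of $w^{-1/(2n+1)}$ are positive and convex and
converge uniformly. We may therefore assume that $w=e^{-\psi}$ is smooth.
The hypothesis then reads
\begin{equation}\label{eq:curvature}
\psi''+\frac{\psi'^2}{2n+1}\geq0.
\end{equation}
We have
\[
\sum_{i=0}^n\zeta_i^2
=\frac1{n+1}+\sum_{i=0}^n\Bigl(\zeta_i-\frac1{n+1}\Bigr)^2
\geq\frac1{n+1}+\frac{(\zeta_n-\zeta_0)^2}{2}.
\]
Since $h_n\leq\int P^2w\,dx$, Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:deficit}
\frac{n}{n+1}\tilde h_{n-1}-h_n
\geq\frac12\int_{-1}^1
\bigl[(\zeta_n-\zeta_0)^2+(1-x^2)D\bigr](1-x^2)q_{n-1}^2w\,dx.
\end{equation}
At every point, $\zeta_n-\zeta_0=(1+x)\delta_0+(1-x)\delta_n$, and hence
\[
(\zeta_n-\zeta_0)^2\geq4(1-x^2)\delta_0\delta_n.
\]
The bracket in \eqref{eq:deficit} is therefore at least $1-x^2$ times
\[
\zeta'^2+2(\delta_0+\delta_n)^2+2\sum_{i=1}^{n-1}\delta_i^2+\psi''\zeta^2.
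\]
Apart from the last term, this is a sum of squares whose coefficients add
up to $2n+1$. By the Cauchy--Schwarz inequality and \eqref{eq:zeta}, the
expression is at least
\[
\frac1{2n+1}\Bigl(\zeta'+2\sum_{i=0}^n\delta_i\Bigr)^2+\psi''\zeta^2
=\Bigl(\frac{\psi'^2}{2n+1}+\psi''\Bigr)\zeta^2.
\]
This is non-negative by \eqref{eq:curvature}. Thus
$h_n\leq\frac n{n+1}\tilde h_{n-1}$, as required.

For constant $w$ one has $q_{n-1}=\pi_n'/n$, and Legendre's differential
equation gives $\tilde h_{n-1}=\frac{n+1}{n}h_n$.
\end{proof}

\section{A M\"obius reduction and the endpoint inequality}
\label{sec:mobius}

By \eqref{eq:L-linear} and Proposition~\ref{prop:response},
Theorem~\ref{thm:canonical} controls the change in $R_n$ when $w$ is
multiplied by $e^{tx}$. A change of variables transfers this control to
every $m_s$.

\begin{lemma}\label{lem:mobius}
Let $-1<s<1$. For every weight, $0<L(m_s)<1$. If $w$ is log-concave, then
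$L(m_s)\leq n/(2n+1)$.
\end{lemma}

\begin{proof}
Rescale so that $c=1$. The map $y=m_s(x)$ carries $[-1,1]$ onto itself,
fixes $\pm1$, and has inverse $m_{-s}$. Put
\[
\hat w(y)=(1+sy)^{-2n-1}w(m_{-s}(y)),\quad
\hat\pi(y)=(1+sy)^n\pi_n(m_{-s}(y)).
\]
Every polynomial $\hat r$ of degree less than $n$ has the form
$(1+sy)^{n-1}r(m_{-s}(y))$ with $\deg r<n$. Since
$dx=(1-s^2)(1+sy)^{-2}dy$,
\[
\int_{-1}^1\hat\pi\hat r\hat w\,dy
=\frac1{1-s^2}\int_{-1}^1\pi_nrw\,dx=0.
\]
Thus $\hat\pi$ is an orthogonal polynomial of degree $n$ for $\hat w$, and
\[
R_n(\hat w)=\left(\frac{1-s}{1+s}\right)^nR_n(w).
\]
Replacing $w$ by $we^{tm_s}$ replaces $\hat w$ by $\hat we^{ty}$. Applying
Proposition~\ref{prop:response} on both sides, we obtain
\[
L(m_s)=\theta_n(\hat w)\in(0,1).
\]
If $w$ is log-concave, then $w^{-1/(2n+1)}$ is convex, and so is a supremum
of affine functions $A+Bx$. Then $\hat w^{-1/(2n+1)}$ is the supremum of
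the affine functions $A(1+sy)+B(y+s)$. Hence
Theorem~\ref{thm:canonical} applies to $\hat w$.
\end{proof}

\begin{proposition}[Comparison]\label{prop:comparison}
Let $w_0$ and $w_1$ be log-concave weights such that
$\varphi=\log(w_1/w_0)$ is operator monotone. Then
\[
0\leq\log\frac{R_n(w_1)}{R_n(w_0)}
\leq\frac{n}{2n+1}\bigl(\varphi(c)-\varphi(-c)\bigr).
\]
Consequently, $E_n(w_1)-E_n(w_0)\geq(\varphi(c)-\varphi(-c))/(4n+2)$.
\end{proposition}

\begin{proof}
The weights $w_t=w_0^{1-t}w_1^t$, $0\leq t\leq1$, are log-concave. Let
$L_t$ be the functional associated with $w_t$. By
Proposition~\ref{prop:response}, \eqref{eq:loewner} and $L_t(1)=0$,
\[
\partial_t\log R_n(w_t)=2\int_{(-1,1)}L_t(m_s)\,d\mu(s).
\]
Since $m_s(\pm c)=\pm1$, the mass of $\mu$ is
$(\varphi(c)-\varphi(-c))/2$. Apply Lemma~\ref{lem:mobius} and integrate in
$t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
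Take $w_1(x)=w(x)$ and $w_0(x)=w(-x)$ in
Proposition~\ref{prop:comparison}. Then $R_n(w_0)=1/R_n(w)$ and
$\varphi(c)-\varphi(-c)=2\log(w(c)/w(-c))$, which gives \eqref{eq:main}. If
$w$ is not even, then $\mu\neq0$ and $w(c)>w(-c)$. In that case
\eqref{eq:gautschi} follows from $n/(2n+1)<1/2$.

For $w=e^{\lambda x}$, Proposition~\ref{prop:response} and the equality
case of Theorem~\ref{thm:canonical} give
\[
\log R_n=\frac{n}{2n+1}\,2\lambda c+o(\lambda),\quad\lambda\downarrow0.
\]
Since $\log(w(c)/w(-c))=2\lambda c$, the exponent is optimal.
\end{proof}

\begin{remark}\label{rem:hypotheses}
Both hypotheses matter already for $n=c=1$. For $w=e^{Kx^2+\lambda x}$ with
$\lambda>0$, the zero of $\pi_1$ tends to $\tanh\lambda$ as $K\to\infty$.
Then $R_1\to w(1)/w(-1)$, so even \eqref{eq:gautschi} can fail without
log-concavity.

Next, let $w=e^{-\varepsilon x^2+t\varphi(x)}$, where $\varphi$ is smooth,
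odd and increasing, with $\varphi(1)=1$. This weight is log-concave for
small $t>0$. As $t\downarrow0$, the quotient
$\log R_1/\log(w(1)/w(-1))$ tends to the mean of $x\varphi(x)$ with respect
to $e^{-\varepsilon x^2}dx$. The mean is close to $1/2$ when $\varepsilon$
is small and $\varphi$ approximates $\operatorname{sgn}x$. Hence
\eqref{eq:main} fails if operator monotonicity is weakened to monotonicity.
\end{remark}

\section{The Pr\'ekopa--Leindler inequality in degree $n$}\label{sec:pl}

\subsection{Matching the nodal intervals}

We use the classical case $n=0$ of Theorem~\ref{thm:pl} and the
Poincar\'e--Miranda theorem \cite{Kulpa}. The latter concerns continuous
functions $\Delta_j$ on a product of compact intervals, one function for
each coordinate $u_j$. If $\Delta_j\leq0$ where $u_j$ is minimal and
$\Delta_j\geq0$ where $u_j$ is maximal, for every $j$, then the $\Delta_j$
have a common zero.

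\begin{proof}[Proof of Theorem~\ref{thm:pl}]
Let $n\geq1$. We may assume that $f_0$ and $f_1$ have positive integrals,
and then so does $f$. For such functions $h_n$ is a quotient of positive
Hankel determinants, and so is continuous in the moments. Truncating $f_0$
and $f_1$ preserves the hypothesis. We may therefore assume that they have
compact support.

For $\xi=(\xi_1\leq\dots\leq\xi_n)$, put $\xi_0=-\infty$,
$\xi_{n+1}=+\infty$, and
\[
M_j(\xi;f)=\int_{\xi_j}^{\xi_{j+1}}\prod_{i=1}^n(x-\xi_i)^2f(x)\,dx,\quad
M(\xi;f)=\sum_{j=0}^nM_j(\xi;f).
\]
These quantities are continuous in $\xi$, and $M(\xi;f)\geq h_n(f)>0$. The
same holds for $f_0$ and $f_1$. Let $z_1<\dots<z_n$ be the zeros of the
orthogonal polynomial for $f$, so that $M(z;f)=h_n(f)$.

We claim that there are ordered $n$-tuples $\xi$ and $\eta$ with
\begin{equation}\label{eq:matching}
(1-t)\xi+t\eta=z,\quad
\frac{M_j(\xi;f_0)}{M(\xi;f_0)}=\frac{M_j(\eta;f_1)}{M(\eta;f_1)},
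\quad0\leq j\leq n.
\end{equation}
For a large number $T$, consider the box
\[
-T\leq u_0\leq T,\quad
0\leq u_j\leq\frac{z_{j+1}-z_j}{1-t},\quad1\leq j<n.
\]
Put $\xi_i=u_0+\dots+u_{i-1}$ and $\eta=(z-(1-t)\xi)/t$. Both tuples are
ordered. Let $\Delta_j$ be the first quotient in \eqref{eq:matching} minus
the second.

Let $1\leq j<n$. If $u_j$ is minimal, then $\xi_j=\xi_{j+1}$, so
$\Delta_j\leq0$. If $u_j$ is maximal, then $\eta_j=\eta_{j+1}$, so
$\Delta_j\geq0$. If $u_0=-T$, then $\xi_1$ lies to the left of the support
of $f_0$, so $\Delta_0\leq0$. If $u_0=T$, then $\eta_1$ lies to the left of
the support of $f_1$, so $\Delta_0\geq0$. Hence
$\Delta_0,\dots,\Delta_{n-1}$ have a common zero. Since
$\sum_{j=0}^n\Delta_j=0$, the claim follows. Denote the common values of
the quotients by $\omega_j$; they add up to $1$.

Now let $\xi_j<x<\xi_{j+1}$ and $\eta_j<y<\eta_{j+1}$, and put
$v=(1-t)x+ty$. Then $z_j<v<z_{j+1}$. For each $i$, the differences
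$x-\xi_i$ and $y-\eta_i$ have the same sign, and therefore
\[
|v-z_i|=(1-t)|x-\xi_i|+t|y-\eta_i|\geq|x-\xi_i|^{1-t}|y-\eta_i|^t.
\]
The classical Pr\'ekopa--Leindler inequality thus applies to the three
integrands defining $M_j$, extended by zero. It gives
\[
M_j(z;f)\geq M_j(\xi;f_0)^{1-t}M_j(\eta;f_1)^t
=\omega_jM(\xi;f_0)^{1-t}M(\eta;f_1)^t.
\]
Summing over $j$, we obtain
\[
h_n(f)\geq M(\xi;f_0)^{1-t}M(\eta;f_1)^t\geq h_n(f_0)^{1-t}h_n(f_1)^t.
\qedhere
\]
\end{proof}

\subsection{Consequences}

Let $p_n=\pi_n/\sqrt{h_n}$, and write the recurrence as
\[
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\quad a_0=0.
\]
If $\Sigma_n$ is the sum of the zeros of $p_n$, then
$b_n=\Sigma_{n+1}-\Sigma_n$.

\begin{corollary}\label{cor:interval}
Let $w$ be positive, continuous and log-concave on an interval, and let
$h_n$ and $p_n$ refer to its restriction to $[a,b]$. Then $\log h_n$ is
jointly concave in $(a,b)$. In particular, $w(b)p_n(b)^2$ is non-increasing
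in $b$, and
\[
w(b)p_n(b)^2-w(a)p_n(a)^2
\]
is non-increasing when $[a,b]$ is translated to the right.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:pl} to the restrictions of $w$ to two intervals and
to their convex combination. The remaining assertions follow because
orthogonality gives $\partial_b\log h_n=w(b)p_n(b)^2$ and
$\partial_a\log h_n=-w(a)p_n(a)^2$.
\end{proof}

\begin{corollary}[Off-centre intervals]\label{cor:off-centre}
Let $\tau\geq0$, let $v$ be an even log-concave weight on
$[-c-\tau,c+\tau]$, and let $\varphi$ be operator monotone on $[-c,c]$. If
$w(x)=v(x-\tau)e^{\varphi(x)}$ is log-concave on $[-c,c]$, then
\[
E_n(w)\geq\frac{\varphi(c)-\varphi(-c)}{4n+2}\geq0,\quad n\geq1.
\]
\end{corollary}

\begin{proof}
For $v$ on $[-c,c]$, the endpoint difference in
Corollary~\ref{cor:interval} vanishes. It is therefore non-negative for $v$
on $[-c-\tau,c-\tau]$. This means that $E_n\geq0$ for $v(x-\tau)$ on
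$[-c,c]$. Now apply Proposition~\ref{prop:comparison}.
\end{proof}

\begin{corollary}\label{cor:recurrence}
Let $K>0$, and let $f$ be a probability density on $\mathbb R$ such that
$f(x)e^{Kx^2/2}$ is log-concave. Then its recurrence coefficients satisfy
\[
a_{n+1}^2-a_n^2\leq\frac1K,\quad n\geq0.
\]
Equality holds for all $n$ when $f$ is Gaussian with variance $1/K$.
\end{corollary}

\begin{proof}
The function
\[
f(x)e^{sx-s^2/(2K)}=f(x)e^{Kx^2/2}e^{-(Kx-s)^2/(2K)}
\]
is log-concave in $(x,s)$. By Theorem~\ref{thm:pl},
$\log h_n(fe^{sx})-s^2/(2K)$ is concave in $s$. The Toda equations
$\partial_s\log h_n=b_n$ and $\partial_sb_n=a_{n+1}^2-a_n^2$ give the
inequality. For the Gaussian, $a_n^2=n/K$.
\end{proof}

The case $n=0$ is the Brascamp--Lieb bound for the variance. Applied to the
Coulomb gas, that bound gives the summed inequality $a_n^2\leq n/K$.
Corollary~\ref{cor:recurrence} controls each increment separately.

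\begin{corollary}\label{cor:bm}
For compact sets $A,B\subset\mathbb R$ of positive measure, the quantity
$\gamma_n(A)=h_n(\mathbf1_A)^{1/(2n+1)}$ satisfies
\[
\gamma_n(A+B)\geq\gamma_n(A)+\gamma_n(B),\quad n\geq0.
\]
\end{corollary}

\begin{proof}
The functional $\gamma_n$ is homogeneous of degree one under dilations.
Apply Theorem~\ref{thm:pl} to the indicator functions of $A/\gamma_n(A)$,
$B/\gamma_n(B)$ and $(A+B)/(\gamma_n(A)+\gamma_n(B))$, with
$t=\gamma_n(B)/(\gamma_n(A)+\gamma_n(B))$.
\end{proof}

Here $\gamma_0$ is length, while on finite unions of intervals $\gamma_n$
tends to the logarithmic capacity. For the Brunn--Minkowski inequality for
capacities of subsets of the line, see Clark and Laugesen
\cite{ClarkLaugesen}.

\section{The subrange Jacobi weight}\label{sec:jacobi}

In this section $w(x)=(1-x)^\alpha(1+x)^\beta$, with $-1<\alpha<\beta$ and
$0<c<1$. Following \cite{BCT}, we put
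\begin{gather*}
\lambda=\frac{\beta-\alpha}2>0,\quad
\nu=\frac{\alpha+\beta+2}2>0,\quad C_n=2n+2\nu-1,\\
U_n=\sqrt{w(c)}\,p_n(c),\quad V_n=(-1)^n\sqrt{w(-c)}\,p_n(-c),\quad
d_n=\frac{1-c^2}2(U_n^2-V_n^2).
\end{gather*}
Then $U_n,V_n>0$ and $E_n=\log(U_n/V_n)$. All these quantities are smooth
in $c$. We need two identities from
\cite[Lemma~3.1 and Remark~3.5]{BCT}, which are obtained by integrating
$((1-x^2)wp_np_k)'$ for $k\leq n$:
\begin{gather}
d_n=\lambda-\Sigma_n-(n+\nu)b_n,\label{eq:bct1}\\
\begin{split}
(1-x^2)p_n'={}&-(nx+\Sigma_n)p_n+C_na_np_{n-1}\\
&+(1-c^2)\sum_{k<n}\bigl(U_nU_k-(-1)^{n+k}V_nV_k\bigr)p_k.
\end{split}\label{eq:bct2}
\end{gather}

\subsection{The derivative of the endpoint ratio}

Lemma~\ref{lem:two-point} with $r=\pi_{n-1}$ shows that $\theta_n$ is the
mean of $a_nU_{n-1}/(cU_n)$ and $a_nV_{n-1}/(cV_n)$. We may therefore
define $\kappa_n$ by
\begin{equation}\label{eq:down}
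\frac{a_nU_{n-1}}{cU_n}=\theta_n+\kappa_n,\quad
\frac{a_nV_{n-1}}{cV_n}=\theta_n-\kappa_n.
\end{equation}
Set $\theta_0=\kappa_0=0$ and $\kappa_n^*=\kappa_n+b_n/c$. The recurrence
at $\pm c$ gives
\begin{equation}\label{eq:up}
\frac{a_{n+1}U_{n+1}}{cU_n}=1-\theta_n-\kappa_n^*,\quad
\frac{a_{n+1}V_{n+1}}{cV_n}=1-\theta_n+\kappa_n^*.
\end{equation}
Thus both $\kappa_n^*$ and $\kappa_{n+1}$ have the sign of $E_n-E_{n+1}$.
Finally, put
\[
F_n=\frac{1-c^2}{2}\,\partial_cE_n.
\]

\begin{lemma}\label{lem:derivative}
For every $n\geq0$,
\begin{align}
F_n&=\lambda-\Sigma_n+cC_n\kappa_n-2\theta_nd_n\label{eq:F1}\\
&=(1-2\theta_n)d_n+c(n+\nu)\kappa_n^*+c(n+\nu-1)\kappa_n.\label{eq:F2}
\end{align}
At any point where $E_n=E_{n+1}$, one has $F_{n+1}=-F_n$.
\end{lemma}

\begin{proof}
Let $S=(U_n^2+V_n^2)/2$. The derivative of the orthonormality relations is
\[
\partial_cp_n=-Sp_n-\sum_{k<n}\bigl(U_nU_k+(-1)^{n+k}V_nV_k\bigr)p_k.
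\]
The Christoffel--Darboux formula at $(c,-c)$ and \eqref{eq:down} give
\[
\sum_{k<n}(-1)^{n+k}U_kV_k=-\theta_nU_nV_n.
\]
Combining these two identities with \eqref{eq:bct2}, we find the total
derivatives
\begin{align*}
\frac{d}{dc}\log p_n(c)
&=-S+2\theta_nV_n^2
+\frac{-nc-\Sigma_n+cC_n(\theta_n+\kappa_n)}{1-c^2},\\
\frac{d}{dc}\log|p_n(-c)|
&=-S+2\theta_nU_n^2
+\frac{-nc+\Sigma_n+cC_n(\theta_n-\kappa_n)}{1-c^2}.
\end{align*}
Since $\frac12\log(w(c)/w(-c))=2\lambda\operatorname{arctanh}c$,
subtraction gives \eqref{eq:F1}. Then \eqref{eq:F2} follows from
\eqref{eq:bct1} and $b_n=c(\kappa_n^*-\kappa_n)$.

Suppose that $E_n=E_{n+1}$. Then $\kappa_n^*=\kappa_{n+1}=0$, so
$c\kappa_n=-b_n$. Dividing \eqref{eq:up} by \eqref{eq:down} at level $n+1$
gives
\[
\frac{U_{n+1}^2}{U_n^2}=\frac{V_{n+1}^2}{V_n^2}
=\frac{1-\theta_n}{\theta_{n+1}}.
\]
Hence $\theta_{n+1}d_{n+1}=(1-\theta_n)d_n$. By \eqref{eq:F1} and
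\eqref{eq:bct1},
\[
F_n+F_{n+1}=2(\lambda-\Sigma_n)-(C_n+1)b_n-2d_n=0.\qedhere
\]
\end{proof}

\subsection{The crossing argument}

Formula \eqref{eq:F2} links the monotonicity of $E_n$ to the canonical
moment $\theta_n$.

\begin{lemma}\label{lem:half}
Let $n\geq1$ and $\alpha\geq-1/2$. At any point where $F_n=0$, one has
$\theta_n<1/2$.
\end{lemma}

\begin{proof}
If $\alpha\geq0$, the weight is log-concave and
Theorem~\ref{thm:canonical} applies. Suppose that $|\alpha|\leq1/2$, and
put
\[
\theta^\pm=L(m_{\pm c})=\pm\frac{1-c^2}{c}\,L\Bigl(\frac1{1\mp x}\Bigr).
\]
By Lemma~\ref{lem:mobius}, $0<\theta^\pm<1$.

The ratio $R_n$ for $w$ on $[-tc,tc]$ equals that for $w(tx)$ on $[-c,c]$.
Proposition~\ref{prop:response} therefore gives
$c\,\partial_c\log R_n=2L(xw'/w)$. Since
\[
\frac{xw'}{w}=\alpha+\beta-\frac{\alpha}{1-x}-\frac{\beta}{1+x},
\]
we obtain $F_n=\lambda+\alpha\theta^+-\beta\theta^-$, or
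\begin{equation}\label{eq:rule1}
2F_n=\beta(1-2\theta^-)-\alpha(1-2\theta^+).
\end{equation}
Next, integrating the derivative of $(c^2-x^2)\pi_nq_{n-1}w$ gives
\[
n\tilde h_{n-1}-(n+1)h_n+\int_{-c}^c(c^2-x^2)\pi_nq_{n-1}w'\,dx=0.
\]
Here
\[
(c^2-x^2)\frac{w'}w=2\lambda-(\alpha+\beta)x
+(1-c^2)\Bigl(\frac\alpha{1-x}-\frac\beta{1+x}\Bigr).
\]
After division by $h_n+\tilde h_{n-1}$, the identity becomes
$C_n\theta_n=n+\alpha\theta^++\beta\theta^-$, or
\begin{equation}\label{eq:rule2}
C_n(1-2\theta_n)=1+\alpha(1-2\theta^+)+\beta(1-2\theta^-).
\end{equation}
If $F_n=0$, then \eqref{eq:rule1} and \eqref{eq:rule2} yield
$C_n(1-2\theta_n)=1+2\alpha(1-2\theta^+)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
Passing to the weight $w(cx)$ on $[-1,1]$ shows that $E_n$ and $x_{j,n}/c$
extend smoothly to $c=0$, where the weight is constant. By
Proposition~\ref{prop:response} and the equality case of
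Theorem~\ref{thm:canonical},
\[
E_n(0)=0,\quad\partial_cE_n(0)=\frac{2\lambda}{2n+1}.
\]
Hence, for each $n\geq0$, both $F_n$ and $E_n-E_{n+1}$ are positive for
small $c>0$.

We first observe that
\begin{equation}\label{eq:implication}
F_n>0\text{ on }(0,c_0)\quad\Longrightarrow\quad
E_n>E_{n+1}\text{ on }(0,c_0).
\end{equation}
Indeed, at a first zero of $E_n-E_{n+1}$ in $(0,c_0)$, its derivative would
be non-positive. By Lemma~\ref{lem:derivative}, that derivative equals
$4F_n/(1-c^2)>0$.

We now show by induction that $F_n>0$ on $(0,1)$. We have $F_0=\lambda$.
Let $n\geq1$, assume the assertion for $n-1$, and suppose that $F_n$ has a
first zero $c_0\in(0,1)$. At $c_0$ the following four inequalities hold.
First, $\kappa_n>0$, by \eqref{eq:implication} at level $n-1$. Secondly,
$\kappa_n^*\geq0$, by \eqref{eq:implication} at level $n$ and continuity.
Thirdly, $d_n>0$, because $E_n$ has increased from $0$. Finally,
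$\theta_n<1/2$, by Lemma~\ref{lem:half}. Formula \eqref{eq:F2} then gives
$F_n(c_0)>0$, a contradiction. Together with \eqref{eq:implication}, this
proves (i).

For (ii), put $G_j=x_{j,n}+c\tanh E_n$. By \eqref{eq:motion}, $G_j$ has the
sign of $\partial_cx_{j,n}$. The weight $w$ is the even weight
$(1-x^2)^{\nu-1}$ multiplied by an increasing function. Markov's theorem
\cite[Section~6.12]{Szego} therefore gives $x_{j,n}>0$ for $j>n/2$, and so
$G_j>0$ for these indices.

Let $j\leq n/2$. At a zero of $G_j$ we have $\partial_cx_{j,n}=0$, and (i)
gives
\[
\partial_cG_j=\partial_c(c\tanh E_n)>0.
\]
Thus $G_j$ has at most one zero. As $c\downarrow0$, the quotient $G_j/c$
tends to the $j$th Legendre zero, which is negative. As $c\uparrow1$, the
polynomial $\pi_n$ tends to the monic Jacobi polynomial, whose zeros lie in
$(-1,1)$. Hence $R_n$ stays bounded, $E_n\to\infty$, and $G_j$ has a
positive limit. So $G_j$ has exactly one zero $c_j$, where it changes from
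negative to positive. The ordering of the $c_j$ follows from
$G_j<G_{j+1}$.
\end{proof}

\begin{remark}\label{rem:failure}
At a zero of $F_n$, the right-hand side of \eqref{eq:rule2} also equals
$1+2\beta(1-2\theta^-)$. The same proof therefore gives
Theorem~\ref{thm:jacobi} for $-1<\alpha<\beta$ with $|\beta|\leq1/2$.

The theorem does not extend to all $-1<\alpha<\beta$. Put $c=\tanh\ell$ and
$x=\tanh u$. Then $x_{1,1}$ is the mean of $\tanh u$ with respect to
$e^{2\lambda u}\operatorname{sech}^{2\nu}u\,du$ on $[-\ell,\ell]$, and
$E_1=2\lambda\ell-2\operatorname{arctanh}(x_{1,1}/c)$. As
$(\alpha,\beta)\to(-1,-1)$, both $\lambda$ and $\nu$ tend to zero, and
\[
\frac{E_1}{\lambda}\longrightarrow
e(\ell)=2\ell-\frac{4}{\ell\tanh\ell}\int_0^\ell u\tanh u\,du.
\]
We have $e(\ell)\sim2\ell/3$ as $\ell\downarrow0$. As $\ell\to\infty$, the
integral is $\ell^2/2+O(1)$, so $e(\ell)\to0$. Hence
$e(\ell_1)>e(\ell_2)$ for some $\ell_1<\ell_2$. It follows that $E_1$ is
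not monotone in $c$ when $(\alpha,\beta)$ is sufficiently close to
$(-1,-1)$.
\end{remark}

\section{Concluding remarks}

The inequality $\theta_n<1/2$ underlies both forms of Gautschi's problem.
After a M\"obius substitution it makes $E_n$ increase under operator
monotone changes of $\log w$. Through \eqref{eq:F2} it makes $E_n$ increase
with $c$ for the Jacobi weight. Theorem~\ref{thm:canonical} supplies this
inequality, with the best constant, for all log-concave weights.

Two questions are not settled here. The first is whether $E_n\geq0$ for
every log-concave weight for which $w(x)/w(-x)$ is merely increasing.
Corollary~\ref{cor:off-centre} gives examples beyond
Theorem~\ref{thm:main}, while Remark~\ref{rem:hypotheses} shows that the
sharper inequality \eqref{eq:main} is false in this generality. The second
is to find the exact set of Jacobi exponents for which $E_n$ increases with
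$c$ in every degree. By Theorem~\ref{thm:jacobi} and
Remark~\ref{rem:failure}, only pairs with $\alpha<-1/2$ and $|\beta|>1/2$
can be exceptional, and some of them are.

\end{document}
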